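\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathsf{E}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title[Collision-induced interference and arbitrary phase noise]{Collision-induced quantum interference under arbitrary laser phase noise: a sharp threshold law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven two-level atom with dephasing collisions is studied for an arbitrary stationary phase noise of the laser, which need be neither Gaussian nor Markovian. The dipole correlation function is derived with an explicit error bound that is uniform in time and in the noise statistics. To leading order, the noise only convolves the collision-induced hole in the fluorescence spectrum with the laser line and leaves its area unchanged. In the collision-dominated limit the dip survives up to a linewidth $c\Lambda$, where $\Lambda=[G(\Omega^2-2\gamma G)/2]^{1/3}$ and $c$ is given explicitly by the line shape. Here $\Omega$ is the Rabi frequency, and $G$ and $2\gamma$ are the damping rates of the dipole and the population. Every laser of rms width below $0.545\Lambda$ produces a dip, as does every symmetric line of rms width below $0.595\Lambda$, and both constants are optimal. For phase diffusion and $\gamma\ll\Omega$, the largest linewidth that allows a central dip at any collision rate is asymptotically $(\Omega^4/16\gamma)^{1/3}$.
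\end{abstract}

\maketitle

\section{Introduction}

Quantum interference in the light emitted by an atom is usually the first casualty of noise. The resonance fluorescence of two-level atoms offers an exception. When dephasing collisions are faster than the Rabi oscillations, the Mollow triplet~\cite{Mollow} gives way to a pressure-broadened line with a narrow dip. The dip was observed by Gawlik and co-workers~\cite{Gawlik97,Gawlik98}, and Karpati \etal\ traced it to interference between dressed-state transition channels~\cite{Karpati}.

A real laser adds noise of its own, most often modelled as phase diffusion~\cite{Agarwal76,Eberly76,Kimble}. Zhou \etal\ treated this noise as additional dephasing and obtained a narrow Lorentzian of negative weight in the spectrum~\cite{Zhou}. The work closest to ours is that of Adam \etal~\cite{Adam}, who kept the correlation between the atom and the diffusing phase. From spectra at one collision rate they found the dip to be remarkably robust, and they ascribed its eventual loss to a mixing of the dressed states. They gave no formula for the linewidth at which it is lost.

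More general noises have been treated in other regimes. Arnoldus and Nienhuis combined collisions with an arbitrary laser line~\cite{Arnoldus}. They evaluated the spectrum for three well-separated lines, whose strengths they found to be unaffected by the phase noise. Kofman \etal\ calculated the Mollow triplet for correlated phase jumps~\cite{Kofman}. Bogaczewicz and Machnikowski treated finite-state Markovian noise of the transition frequency at weak excitation~\cite{Bogaczewicz}. The dip, however, belongs to a saturated atom with overlapping lines. A related hole occurs in absorption~\cite{Schwarz}, and Piredda and Boyd pointed out that the population oscillations behind it respond to the laser intensity and not to its phase~\cite{Piredda}.

In this paper we determine the robustness of the dip for every stationary phase noise. We prove that the interference term factorizes into the laser coherence function and a noise-independent function, up to a controlled error. From this we obtain a sharp threshold for the linewidth, and we find the narrowest laser lines that can erase the dip. To our knowledge the threshold law is new even for phase diffusion.

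Section~\ref{sec:model} sets up the equations of motion, and section~\ref{sec:spectrum} derives the spectrum with its error bound. The threshold and the optimal bounds are proved in section~\ref{sec:threshold}. In section~\ref{sec:diffusion} phase diffusion is treated at all collision rates. The results are collected in section~\ref{sec:summary}.

\section{The model}
\label{sec:model}

In the frame rotating at the mean atomic frequency, and in the rotating wave approximation, the Hamiltonian is
\begin{equation}
H=\hbar\,\delta\omega_a(t)S^z+\frac{1}{2}\hbar\Omega\left[\xi(t)S^++\xi^*(t)S^-\right],\qquad \xi=e^{i\varphi}.
\end{equation}
As in~\cite{Adam}, the collisions are a Gaussian white noise, independent of the laser phase $\varphi$, with $\langle\delta\omega_a(t)\delta\omega_a(t')\rangle=2\Gamma\delta(t-t')$. The excited state decays at the rate $2\gamma>0$, so the dipole is damped at the rate $G=\Gamma+\gamma$.

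Of the laser we assume only that $\xi(t)$ is stationary and continuous in mean square. A phase with stationary increments is included by making $\varphi(0)$ uniformly random. With $\E$ denoting the average over the laser noise, the laser line is the probability measure $\mu$ defined by
\begin{equation}
g(\tau)=\E[\xi^*(\tau)\xi(0)]=\int e^{i\nu\tau}\mu(d\nu).
\end{equation}
Any detuning is contained in $\mu$. The accuracy of our results is governed by
\begin{equation}
\epsilon=\frac{\Omega^2}{G^2},\qquad
\eta=\int\frac{\nu^2\,\mu(d\nu)}{G^2+\nu^2}=G\int_0^\infty e^{-Gt}[1-\re g(t)]\,dt .
\end{equation}
Thus $\eta$ is small when most of the laser power lies well inside the collisional line. By the Cauchy--Schwarz inequality,
\begin{equation}
\theta:=G\int_0^\infty e^{-Gt}\,\E|\xi(t)-\xi(0)|\,dt\le\sqrt{2\eta}.
\label{theta}
\end{equation}
We also use the pumping rate, the total relaxation rate and the rate-equation populations,
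\begin{equation}
W=\frac{\Omega^2}{G},\qquad\kappa=W+2\gamma,\qquad n_s=\frac{W}{2\kappa},\qquad z_s=n_s-\frac12=-\frac{\gamma}{\kappa}.
\end{equation}

Let us fix a realization of $\xi$ and average over the collisions only. The quantities $s=\langle S^-\rangle$ and $z=\langle S^z\rangle$ then obey
\begin{equation}
\dot s=-Gs+i\Omega\xi z,\qquad
\dot z=-2\gamma z-\gamma-\frac{i\Omega}{2}(\xi s^*-\xi^*s).
\label{bloch}
\end{equation}
The steady state is the solution started in the remote past. It is jointly stationary with $\xi$ and satisfies $|z|\le1/2$, and hence $|s|\le\Omega/2G$. We write $s_0=s(0)$, $n_0=z(0)+1/2$ and $\bar n=\E n_0$.

Let $u$, $v$ and $w$ be the averages of $S^+(\tau)S^-(0)$, $S^-(\tau)S^-(0)$ and $S^z(\tau)S^-(0)$ for the same realization. The quantum regression theorem gives
\begin{eqnarray}
\dot u=-Gu-i\Omega\xi^*w,\qquad \dot v=-Gv+i\Omega\xi w,\nonumber\\
\dot w=-2\gamma w-\gamma s_0-\frac{i\Omega}{2}(\xi u-\xi^*v),
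\label{reg}
\end{eqnarray}
with $u(0)=n_0$, $v(0)=0$ and $w(0)=-s_0/2$. The dipole correlation function is $C(\tau)=\E u(\tau)$.

The phase of a laser commonly contains an independent diffusing part. In that case we write $\varphi=\varphi_1+B$, where $B$ is a Wiener process with $B(0)=0$ and $\E B(t)^2=2L|t|$. This part can be averaged exactly by the method of multiplicative stochastic processes~\cite{Agarwal78}. Let $U$, $V$ and $X$ be the averages of $u$, $e^{-2iB}v$ and $e^{-iB}w$ over $B$ at positive times, and put $\xi_1=e^{i\varphi_1}$. Then
\begin{eqnarray}
\dot U=-GU-i\Omega\xi_1^*X,\qquad \dot V=-(G+4L)V+i\Omega\xi_1X,\nonumber\\
\dot X=-(2\gamma+L)X-\gamma s_0e^{-L\tau}-\frac{i\Omega}{2}(\xi_1U-\xi_1^*V).
\label{avg}
\end{eqnarray}

\section{The resonance fluorescence spectrum}
\label{sec:spectrum}

A spectrometer with a Lorentzian response of half-width $\delta$ records~\cite{EW}
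\begin{equation}
S(\omega)=\re\int_0^\infty e^{-p\tau}C(\tau)\,d\tau,\qquad p=\delta+i\omega .
\end{equation}
The ideal value $\delta=0$ is allowed whenever $C$ is integrable. In this section we assume $\Gamma\ge\gamma$ and estimate $C$ in three steps, without factorizing any noise average.

The first step is a bound on $w$ that holds for every realization. Put $\tilde u=u-n_0e^{-G\tau}$ and $N^2=|w|^2+(|\tilde u|^2+|v|^2)/2$. The terms of (\ref{reg}) that couple $\tilde u$ and $v$ to $w$ cancel in the derivative of $N^2$. Since $G\ge2\gamma$, we are left with
\begin{equation}
\dot N\le-2\gamma N+\gamma|s_0|+\frac{\Omega}{2}e^{-G\tau},\qquad N(0)=\frac{|s_0|}{2}.
\label{energy}
\end{equation}
Therefore $|w|\le|s_0|/2+\Omega/2G\le3\Omega/4G$ at all times.

The second step is to eliminate the dipole from (\ref{bloch}) and (\ref{reg}). Both $y=z$ and $y=w$ satisfy
\begin{equation}
\dot y=-2\gamma y-\Omega^2\int_{t_0}^te^{-G(t-t')}\cos[\varphi(t)-\varphi(t')]\,y(t')\,dt'+J(t).
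\end{equation}
For $z$ we have $t_0=-\infty$ and $J=-\gamma$. For $w$ we have $t_0=0$ and $J=-\gamma s_0-i\Omega n_0\xi(t)e^{-Gt}/2$. Define
\[
m(t)=G\int_{t_0}^te^{-G(t-t')}y(t')\,dt',
\]
and let $m_1$ be the same integral with the extra factor $1-\cos[\varphi(t)-\varphi(t')]$. If $|y|\le Y$ for every realization, then $|m|\le Y$ and $\E|m_1|\le Y\eta$. Using $\dot m=G(y-m)$, the equation for $y$ becomes
\begin{equation}
\frac{d}{dt}(y-\epsilon m)=-\kappa(y-\epsilon m)-\kappa\epsilon m+Wm_1+J.
\end{equation}
Let $y_{\rm r}$ solve the rate equation $\dot y_{\rm r}=-\kappa y_{\rm r}+J$ with the same initial value as $y$. For $t_0=-\infty$ we take the bounded solution. Integration and $W\le\kappa$ give
\begin{equation}
\E|y(t)-y_{\rm r}(t)|\le Y(2\epsilon+\eta).
\label{rate}
\end{equation}
For $z$ we have $Y=1/2$ and $z_{\rm r}=z_s$. For $w$ we have $Y=3\Omega/4G$ and
\begin{equation}
w_{\rm r}(t)=s_0(z_s-n_se^{-\kappa t})-\frac{i\Omega}{2}n_0\int_0^te^{-\kappa(t-t')-Gt'}\xi(t')\,dt'.
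\label{wr}
\end{equation}

The third step is to simplify (\ref{wr}). We quote the mean absolute error of each replacement in units of $\Omega/G$.
\begin{itemize}
\item Since $s_0=i\Omega\int_0^\infty e^{-Gt}\xi(-t)z(-t)\,dt$, equations (\ref{theta}) and (\ref{rate}) allow us to replace $s_0$ by $i\Omega z_s\xi(0)/G$. Its cofactor has modulus at most $1/2$, so the error is at most $(2\epsilon+\eta+\theta)/4$.
\item Replacing $n_0$ by $n_s$, and then $\xi(t')$ by $\xi(0)$, costs at most $(2\epsilon+\eta+\theta)/4$.
\item Replacing $e^{-\kappa(t-t')}$ by $e^{-\kappa t}$ costs at most $n_s\kappa/2G=\epsilon/4$. Extending the remaining integral to infinity costs at most $e^{-Gt}/4$.
\end{itemize}
Because $z_s+1/2=n_s$, the resulting expression is $i\Omega\xi(0)K(t)/G$, where
\begin{equation}
K(t)=z_s^2-n_s^2e^{-\kappa t},\qquad |K|\le\frac14,\qquad|\dot K|\le\frac W4 .
\end{equation}
Including (\ref{rate}), this expression differs from $w(t)$ in mean modulus by at most $\frac54(2\epsilon+\eta)+\frac12\theta+\frac14\epsilon+\frac14e^{-Gt}$, in the same units.

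We insert it into $\tilde u(\tau)=-i\Omega\int_0^\tau e^{-G(\tau-t)}\xi^*(t)w(t)\,dt$. Replacing $\xi^*(t)K(t)$ by its value at $t=\tau$, and extending the integral to $-\infty$, adds an error of at most $\epsilon(\theta+\epsilon+e^{-G\tau})/4$. Since $\frac54\eta+\frac34\theta\le3\sqrt\eta$, we have proved our basic result.

\medskip\noindent
{\it (A) For every stationary phase noise, all $\Omega>0$, all $\Gamma\ge\gamma>0$ and all $\tau\ge0$,}
\begin{eqnarray}
u(\tau)=n_0e^{-G\tau}+\epsilon\left[\xi^*(\tau)\xi(0)K(\tau)+r(\tau)\right],\label{main}\\
\E|r(\tau)|\le3(\epsilon+\sqrt\eta)+\frac14(1+G\tau)e^{-G\tau}.\label{err}
\end{eqnarray}

Averaging (\ref{main}), we obtain the spectrum
\begin{equation}
\fl S(\omega)=\re\left\{\frac{\bar n}{p+G}+\epsilon\int\left[\frac{z_s^2}{p-i\nu}-\frac{n_s^2}{p+\kappa-i\nu}\right]\mu(d\nu)\right\}+R,
\label{spec}
\end{equation}
with $|R|\le3\epsilon(\epsilon+\sqrt\eta)/\delta+\epsilon/2G$ and $|\bar n-n_s|\le\epsilon+\eta/2$.

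The three terms in the braces are the collisional line, the Rayleigh line and the interference hole. For a monochromatic laser the hole is the narrow negative Lorentzian known from~\cite{Karpati,Zhou}. In general it is that Lorentzian convolved with the laser line. Its area $\pi\epsilon n_s^2$ does not depend on the noise, just as the strengths of the separated lines in~\cite{Arnoldus} do not. The two narrow terms have the total area $\pi\epsilon K(0)=\pi\epsilon(1/4-n_s)$. Hence the hole outweighs the Rayleigh line exactly when the transition is saturated, $\Omega^2>2\gamma G$.

Equation (\ref{main}) holds before the noise average, so it also describes fluorescence that is heterodyned with the driving laser itself. The correlation function is then $\E[\xi(\tau)\xi^*(0)u(\tau)]$. Applying (\ref{theta}) and (\ref{rate}) to its first term, we find for the corresponding spectrum
\begin{equation}
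\fl\left|GS_{\rm het}(\omega)-\re\left\{\frac{n_sG}{p+G}+\frac{Wz_s^2}{p}-\frac{Wn_s^2}{p+\kappa}\right\}\right|\le3(\epsilon+\sqrt\eta)\left(1+\frac W\delta\right).
\label{het}
\end{equation}
The braces contain no trace of the laser noise. At any fixed $\delta/W$, the hole is therefore recovered with its noise-free width and depth as $\epsilon,\eta\to0$. For phase diffusion this is consistent with the calculation of~\cite{Zhou}, read as a spectrum in the frame of the laser.

Finally, the remainder decays if the phase has a diffusing part with $L\le G/2$, provided that $4\gamma\le G$. The functions $U-n_0e^{-G\tau}$, $V$ and $X$ of (\ref{avg}), multiplied by $e^{L\tau}$, have the damping rates $G-L$, $G+3L$ and $2\gamma$. Inequality (\ref{energy}) applies to them with $e^{-G\tau/2}$ in place of $e^{-G\tau}$. It gives $|X|\le(5\Omega/4G)e^{-L\tau}$, and hence $|U-n_0e^{-G\tau}|\le\frac52\epsilon e^{-L\tau}$. As $|g|\le e^{-L\tau}$, we conclude that
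\begin{equation}
|\E r(\tau)|\le3e^{-L\tau}.
\label{floor}
\end{equation}

\section{Threshold analysis of the interference}
\label{sec:threshold}

We say that the spectrum has a \emph{dip} if $S(\omega_2)<\min\{S(\omega_1),S(\omega_3)\}$ for some $-G\le\omega_1<\omega_2<\omega_3\le G$. This definition covers asymmetric lines, and also a hole with a Rayleigh peak inside it. The dip is lost when the smeared hole can no longer overcome the curvature of the collisional line. We shall see that this happens on the frequency scale
\begin{equation}
\Lambda=\left[\frac{G(\Omega^2-2\gamma G)}{2}\right]^{1/3}=G\left[\epsilon\left(1-\frac1{4n_s}\right)\right]^{1/3}.
\label{Lambda}
\end{equation}

Throughout this section we consider the \emph{collision-dominated limit}. By this we mean any sequence of parameters and phase noises along which $\epsilon\to0$, $\eta\to0$ and $\delta/\Lambda\to0$, while $n_s-1/4$ stays above a positive constant. Statements about the dip refer to all sufficiently late members of the sequence. In this limit $\kappa/\Lambda\to0$, $\Lambda/G\to0$ and $\bar n/n_s\to1$.

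Let us invert and rescale the spectrum by defining
\begin{equation}
f(x)=\frac{G^3}{\bar n\Lambda^2}\left[\frac{\bar n}{G'}-S(\Lambda x)\right],\qquad G'=G+\delta .
\end{equation}
We call a continuous function a \emph{valley} if it is first non-increasing and then non-decreasing. There is no dip exactly when $f$ is a valley on $|x|\le G/\Lambda$. Put $\hat\delta=\delta/\Lambda$ and $\hat g(t)=g(t/\Lambda)$, and let $\hat\mu$ be the distribution of $\nu/\Lambda$. Equations (\ref{main}) and (\ref{Lambda}) give
\begin{eqnarray}
f(x)=f_0(x)+\re\int_0^\infty e^{-(\hat\delta+ix)t}\left[\hat g(t)k(t)+\hat r(t)\right]dt,\label{f}\\
f_0(x)=\frac{G^3x^2}{G'(G'^2+\Lambda^2x^2)}.\nonumber
\end{eqnarray}
Here $k(t)$ and $\hat r(t)$ are $K(t/\Lambda)$ and $\E r(t/\Lambda)$, each multiplied by $-n_s/[\bar n(n_s-1/4)]$. Both are uniformly bounded. For every $t>0$ we have $k(t)\to1$ and, by (\ref{err}), $\hat r(t)\to0$.

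We first derive a necessary condition for the absence of a dip. A moving average of a valley over $[x-h,x+h]$ is again a valley. Indeed, its derivative is proportional to $f(x+h)-f(x-h)$. This is non-positive to the left of the minimum, non-decreasing while the window contains the minimum, and non-negative to the right of it.

Two such averages amount to a convolution with a triangular density $T_h$, which has the support $[-2h,2h]$ and the variance $2h^2/3$. The convolution inserts the integrable factor $(\sin ht/ht)^2$ into (\ref{f}). By dominated convergence,
\begin{equation}
(T_h*f)(x)-x^2-\frac{2h^2}{3}-\pi(T_h*\hat\mu)(x)\to0 .
\end{equation}
Suppose that infinitely many spectra in the sequence have no dip. By Helly's theorem, $\hat\mu$ converges vaguely along a subsequence of them to a measure $\hat\mu_\infty$ of mass at most one. Pointwise limits of valleys cannot have a dip in their negatives, so
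\begin{equation}
x^2+\pi(T_h*\hat\mu_\infty)(x)\quad\mbox{is a valley for every }h>0.
\label{nec}
\end{equation}
This leads to the following criterion.

\medskip\noindent
{\it (B) Let $\hat\mu$ have a fixed continuous density $\rho$, and put $F(x)=x^2+\pi\rho(x)$.
\begin{itemize}
\item If $F$ is not a valley, the spectrum has a dip.
\item Suppose that $\int_0^\infty t^2|\hat g|\,dt<\infty$ and that $F$ has a single stationary point, at which $F''>0$. Then there is no dip, provided that either {\rm (i)} $(\epsilon+\sqrt\eta)/\hat\delta^3\to0$, or {\rm (ii)} the phase has an independent diffusing part with $L=\ell_0\Lambda$ for some fixed $\ell_0>0$. In case {\rm (ii)} the value $\delta=0$ is allowed.
\end{itemize}}

The first statement follows from (\ref{nec}) by letting $h\to0$. For the second we note that
\[
\int_0^\infty t^je^{-\hat\delta t}|\hat r(t)|\,dt\to0,\qquad j=0,1,2.
\]
In case (i), equation (\ref{err}) bounds this integral by a constant times $(\epsilon+\sqrt\eta)/\hat\delta^{j+1}+(\Lambda/G)^{j+1}$. In case (ii), equation (\ref{floor}) permits dominated convergence. Hence $f-f_0\to\pi\rho$ uniformly on the real line, together with the first two derivatives.

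Moreover, $f_0\to x^2$ with two derivatives on bounded intervals, and eventually $f_0'(x)/x\ge1/3$ for $0<|x|\le G/\Lambda$. Since $\rho'$ is bounded, $f'$ has the sign of $x$ outside a fixed interval. Inside that interval $f\to F$ with two derivatives, so $f'$ has exactly one zero there. Thus $f$ is a valley, which proves (B).

Let us apply (B) to a symmetric line $\mu(d\nu)=\rho_1(\nu/\Delta_L)\,d\nu/\Delta_L$ of width $\Delta_L=\ell\Lambda$, whose coherence function satisfies the integrability condition above. With $y=x/\ell$ we have $F'(x)/2x=1+\pi\rho_1'(y)/(2y\ell^3)$. The dip is therefore present for $\ell<c$ and, under (i) or (ii), absent for $\ell>c$. The critical width is
\begin{equation}
\fl\Delta_L^{\rm crit}=c\left[\frac{G(\Omega^2-2\gamma G)}{2}\right]^{1/3},\qquad c^3=\sup_{y>0}\frac{-\pi\rho_1'(y)}{2y}.
\label{law}
\end{equation}
For a Lorentzian of half-width $\Delta_L$ one finds $c=1$. For a Gaussian of standard deviation $\Delta_L$ one finds $c=(\pi/8)^{1/6}\approx0.856$.

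The critical width exceeds the noise-free width $\kappa$ of the hole by a factor of order $(G/\Omega)^{4/3}$. It exceeds the Rabi frequency by a factor of order $(G/\Omega)^{1/3}$. This is the quantitative meaning of the robustness. The surviving dip is shallow, however: at widths of order $\Lambda$ its relative depth is of order $\Lambda^2/G^2$. Since $\eta\to0$ at the threshold, (\ref{het}) shows that the interference is still intact there. In this limit the dip is lost by smearing alone.

The shape of a laser line is often unknown, so it is natural to ask what can be guaranteed from its width only. Let $\sigma^2=\int\nu^2\mu(d\nu)$ be the mean square offset of the laser from the atomic resonance, and put $a=(\pi/9)^{1/3}$ and $b=(3\pi/4)^{1/3}$.

\medskip\noindent
{\it (C) Whatever the statistics of the phase noise, each of the following conditions implies a dip.
\begin{enumerate}
\item The line is symmetric and, for some fixed $0<y<1$, $\liminf\mu([-yb\Lambda,yb\Lambda])>(3y-y^3)/2$.
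\item The line is symmetric and $\limsup\sigma/\Lambda<b/\sqrt5\approx0.595$.
\item The line is arbitrary and $\limsup\sigma/\Lambda<a\sqrt{3/5}\approx0.545$.
\end{enumerate}
None of the three constants can be improved.}

\medskip
Suppose that the dip is absent along a subsequence. Put $\rho=T_h*\hat\mu_\infty$, so that $F=x^2+\pi\rho$ is a valley by (\ref{nec}). Under the second or third condition the measures $\hat\mu$ are tight. Then $\rho$ is a probability density with second moment at most $\limsup\sigma^2/\Lambda^2+2h^2/3$.

In the symmetric case we compare $\rho$ with the normalized parabolic line
\begin{equation}
\pi\rho_{\rm p}(x)=\max\{b^2-x^2,0\},
\end{equation}
known in statistics as the Epanechnikov kernel~\cite{Epanechnikov}. The even valley $F$ is non-decreasing for $x\ge0$. The difference $\pi(\rho-\rho_{\rm p})$ equals $F-b^2$ on $[0,b]$ and is non-negative beyond $b$. It therefore changes sign at most once on the half-line, from negative to positive. Its total integral is non-positive, and so
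\begin{equation}
\int_{-x_1}^{x_1}\rho\,dx\le\int_{-x_1}^{x_1}\rho_{\rm p}\,dx\qquad\mbox{for all }x_1>0.
\label{conc}
\end{equation}
Take $x_1=yb+2h$. The left side is at least $\hat\mu_\infty([-yb,yb])$, which is at least the upper limit of $\hat\mu([-yb,yb])$ along the subsequence. The right side tends to $(3y-y^3)/2$ as $h\to0$. This contradicts the first condition. For a probability density, (\ref{conc}) also implies $\int x^2\rho\,dx\ge\int x^2\rho_{\rm p}\,dx=b^2/5$, which contradicts the second condition as $h\to0$.

Without symmetry we use level sets. Each set $I_\beta=\{x:F(x)<\beta^2\}$ is an interval, possibly empty, contained in $(-\beta,\beta)$. Writing $\pi\rho=F-x^2$ as an integral over levels, we get
\begin{equation}
\fl\pi\int(x^2-a^2)\rho\,dx=\int_0^\infty2\beta\,d\beta\left[\int_{-\beta}^{\beta}(x^2-a^2)\,dx-\int_{I_\beta}(x^2-a^2)\,dx\right].
\label{cake}
\end{equation}
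We maximize the last integral over all intervals. For $\beta\le a$ the empty interval is best. For $\beta>a$ the best choice is $[a,\beta)$, its mirror image, or the whole of $(-\beta,\beta)$. Since
\[
\int_{-\beta}^a(x^2-a^2)\,dx=\frac13(\beta-2a)(\beta+a)^2,
\]
the interval $[a,\beta)$ is best for $\beta\le2a$, and the whole interval is best for $\beta>2a$. These optimal intervals are the level sets of $x^2+\pi\rho_*$, where
\begin{equation}
\pi\rho_*(x)=4a^2-x^2\quad\mbox{for }-2a<x<a,
\end{equation}
and $\rho_*=0$ elsewhere. The mass of $\rho_*$ is $9a^3/\pi=1$, and its second moment is $3a^2/5$. Hence (\ref{cake}) gives $\int x^2\rho\,dx\ge3a^2/5$. This contradicts the third condition as $h\to0$.

It remains to show that the constants are optimal. Let $F_*$ denote $x^2+\pi\rho_{\rm p}$ or $x^2+\pi\rho_*$, and put $x_0=0$ or $x_0=a$, respectively. In both cases $(y-x_0)\,dF_*(y)$ is a non-negative measure. Convolve the line with a Gaussian of variance $h^2$, and let $F$ be the function assigned to the new line in (B). Then $e^{(x-x_0)^2/2h^2}F'(x)$ is a positive multiple of
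\[
\int e^{(x-x_0)(y-x_0)/h^2}e^{-(y-x_0)^2/2h^2}\,dF_*(y),
\]
whose derivative in $x$ is strictly positive. This is the usual variation-diminishing property of the Gaussian kernel~\cite{Karlin}. Thus $F$ has a single stationary point, with $F''>0$ there.

Such a line is produced by $\varphi(t)=\varphi(0)-\nu t$, with $\nu$ drawn from $\mu$ and $\varphi(0)$ uniform. By (B) it shows no dip at any resolution satisfying condition (i) there. As $h\to0$, its band powers and rms width approach the constants in (C). This completes the proof.

\section{The phase-diffusing laser}
\label{sec:diffusion}

For pure phase diffusion at resonance, which is the case studied in~\cite{Adam}, the laser line is a Lorentzian of half-width $L$. Here we can allow every $\Gamma\ge0$ and put $\delta=0$.

The stationary averages of (\ref{bloch}) satisfy $(G+L)\E[\xi^*s]=i\Omega(\bar n-1/2)$ and $2\gamma\bar n=-\Omega\,{\rm Im}\,\E[\xi^*s]$. Hence
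\begin{equation}
\bar n=\frac{\Omega^2}{2\Omega^2+4\gamma(G+L)},\qquad\E[\xi^*s]=-\frac{2i\gamma\bar n}{\Omega}.
\end{equation}
In (\ref{avg}) the factor $\xi_1=\xi(0)$ is now constant. We average the equations for $U$, $\xi_1^{*2}V$ and $\xi_1^*X$ over the past and take the Laplace transform. The result is $S(\omega)=\bar n\re[1/Z(i\omega)]$, where, with $q=p+L$,
\begin{eqnarray}
Z(p)=p+G+\frac{\Omega^2/2-\gamma(p+G)(1+2\gamma/q)}{Q(p)},\label{Z}\\
Q(p)=q+3\gamma+\frac{2\gamma^2}{q}+\frac{\Omega^2}{2(p+G+4L)}.\nonumber
\end{eqnarray}
Over a common denominator this reproduces the spectrum of~\cite{Adam} at zero detuning, with one exception. The term $\gamma(i\omega+G+4L)$ of the numerator is printed there with the opposite sign. The present sign passes a simple test: for $\Gamma=L=0$ and $\Omega\to0$ it gives $Z=p$, which is the purely elastic scattering of a weak field.

Write $Z=Z_0+Z_1p+Z_2p^2+\cdots$, where $Z_0>0$. Then
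\begin{equation}
S(\omega)=\frac{\bar n}{Z_0}\left[1+\frac{D\omega^2}{Z_0^2}+O(\omega^4)\right],\qquad D=Z_0Z_2-Z_1^2 .
\end{equation}
The line centre is a minimum if $D>0$ and a maximum if $D<0$. For the parameters $\Gamma=5\Omega$ and $\gamma=0.05\Omega$ of~\cite{Adam}, substitution into (\ref{Z}) gives $D\approx0.13$ at $L=0.9\Omega$ and $D\approx-0.03$ at $L=\Omega$. The central dip therefore closes just below $L=\Omega$, rather than near $2\Omega$ as reported there. The limiting law (\ref{law}) gives $1.08\Omega$, which is already close at this moderate collision rate.

We now estimate $D$ uniformly in the collision rate. Define
\[
\zeta=\frac\gamma L+\frac{\Omega^2}{L^2},\qquad A=\frac{\Omega^2+\gamma G}{L^2},\qquad\Xi=\frac{GA}{L},
\]
so that $A\le\zeta+\sqrt{\zeta\Xi}$. Let $\zeta$ be small; all constants implied below are absolute. On the disc $|p|\le L/2$ we have $Q=q[1+O(\zeta)]$. The numerator of the fraction in (\ref{Z}) equals $\Omega^2/2-\gamma G+O(\gamma L+\zeta\gamma G)$. Consequently
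\[
Z=p+G+\frac{\Omega^2/2-\gamma G}{q}+O(\gamma+\zeta AL).
\]
Cauchy's estimates on this disc give $Z_0=G+O(L(A+\zeta))$, $Z_1=1+O(A+\zeta)$ and
\[
Z_2=\frac{\Omega^2/2-\gamma G}{L^3}+O\!\left(\frac{\gamma}{L^2}+\frac{\zeta A}{L}\right).
\]
Multiplying out, we obtain
\begin{equation}
D=\frac{G(\Omega^2-2\gamma G)}{2L^3}-1+O\!\left(\sqrt\zeta\,(1+\Xi)\right).
\label{D}
\end{equation}
This recovers (\ref{law}) with $c=1$ from the exact solution. It also shows that more collisions do not always help, because they eventually prevent saturation.

\medskip\noindent
{\it (D) As $\gamma/\Omega\to0$, the supremum of the linewidths $L$ for which some $\Gamma\ge0$ makes the line centre a minimum is $[1+o(1)]L_*$, where
\begin{equation}
L_*=\left(\frac{\Omega^4}{16\gamma}\right)^{1/3}.
\end{equation}
This value is approached at $G=\Omega^2/4\gamma$.}

\medskip
To prove this, note that $\zeta\to0$ uniformly for $L\ge L_*/2$. The error in (\ref{D}) is then at most $\alpha(1+\Xi)$, with $\alpha\to0$. At $G=\Omega^2/4\gamma$ we have $\Xi=5L_*^3/L^3$ and $D=L_*^3/L^3-1+o(1)$. This is positive when $L/L_*$ is fixed in $[1/2,1)$. For arbitrary $G$, maximizing the resulting quadratic in $G$ gives
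\[
D\le\frac{(1+2\alpha)^2}{1-\alpha}\,\frac{L_*^3}{L^3}-1+\alpha .
\]
This is eventually negative whenever $L/L_*$ exceeds a fixed number greater than one.

\section{Summary}
\label{sec:summary}

We have derived the fluorescence spectrum of a collisionally dephased two-level atom for an arbitrary stationary phase noise, with an explicit error bound. When both the Rabi frequency and the laser linewidth are small compared with the collision rate, the noise leaves the interference intact. It only spreads the hole over the laser line, and heterodyning with the same laser restores the hole.

In the ordinary spectrum of a saturated atom the dip survives up to the cube-root threshold (\ref{law}). The narrowest symmetric line at the edge of erasing it is a parabola, and this yields optimal guarantees that require only the laser width. For phase diffusion we have also found the best collision rate and the largest tolerable linewidth.

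The threshold results are asymptotic and assume instantaneous collisions and a constant laser amplitude. The presence of the dip is proved at every resolution fine compared with $\Lambda$. Its absence above the threshold is proved at ideal resolution when the phase has a diffusing part of order $\Lambda$, and otherwise at the finite resolution specified in (B).

\end{document}
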